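\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\e}[1]{\mathbf{e}_{#1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sAA}{\mathsf{AA}}
\newcommand{\sBB}{\mathsf{BB}}
\newcommand{\sNN}{\mathsf{NN}}
\newcommand{\sDD}{\mathsf{DD}}
\newcommand{\sE}{\mathsf{E}}

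\begin{document}

\title[Entropy of Arbitrary Random Walks on Regular Languages]{Existence and Sharp Regularity of the Entropy of Arbitrary Random Walks on Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60J10; Secondary: 28D20, 94A17}
\keywords{random walks, regular languages, entropy, hidden Markov chains, Gevrey classes}

\begin{abstract}
For every random walk on a regular language over a finite alphabet, with no assumption of irreducibility, symmetry or transience, we prove that the asymptotic entropy exists and that $-\frac1n\log\pi_n(X_n)$ converges almost surely. On transition probabilities of constant support the entropy is locally H\"older continuous, and outside a semialgebraic set of smaller dimension it belongs to the Gevrey class of order $2$. Outside that set it is real-analytic if every step can be undone in boundedly many steps. In general the order $2$ is optimal: we construct irreducible transient walks whose entropy is nowhere analytic, and in no smaller Gevrey class, on an open set of parameters.
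\end{abstract}

\maketitle

\section{Introduction}

Let $(X_n)_{n\geq 0}$ be a Markov chain on the finite words over a finite alphabet $\calA$, in which a step rewrites the end of the current word by a random rule that depends only on this end. Such chains are known as random walks on regular languages (Lalley \cite{lalley}), random strings (Malyshev \cite{malyshev}) and probabilistic pushdown automata (Esparza, Ku\v cera and Mayr \cite{ekm}). Write $\pi_n$ for the law of $X_n$. Following Avez \cite{avez}, the limit
\[
h=\lim_{n\to\infty}-\frac1n\,\E\bigl[\log\pi_n(X_n)\bigr]
\]
is called the \emph{asymptotic entropy}. The subadditivity which gives its existence on groups is not available here. We ask whether $h$ always exists, whether the convergence holds along trajectories, and how regular $h$ is as a function of the transition probabilities.

The closest earlier work is Gilch \cite{gilch16}. He proved that $h$ exists and is real-analytic for walks that are transient, weakly symmetric and suffix-irreducible. He also obtained convergence of $-\frac1n\log\pi_n(X_n)$ in $L_1$, and left almost sure convergence open. His appendix sketches some relaxations of the hypotheses and explains that the method gives no conclusion when excursions have infinite mean duration. For free products of graphs see \cite{gilch11} and the recent papers \cite{gilch25,go}. On groups, analyticity of the entropy of non-degenerate finitely supported walks was proved by Ledrappier \cite{ledrappier} for free groups and by Gou\"ezel \cite{gouezel} for non-elementary hyperbolic groups.

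We prove existence and almost sure convergence without any hypothesis. One might expect analyticity to hold equally generally, apart from phase transitions. We show that this is false, even generically, and that the correct general statement is Gevrey regularity of order $2$. Analyticity survives under a condition weaker than weak symmetry, with no need for suffix-irreducibility.

As in \cite{gilch16}, we extract a hidden Markov chain from the last entry times of the walk. We do not use cones or coverings. Instead we show that the letters which will later be erased always form an $o(n)$ part of $X_n$, and we compare $\pi_n$ directly with the law of the permanent letters. The regularity statements rest on a result on hidden Markov chains. Han and Marcus \cite{hm} proved that their entropy rate is analytic under positivity assumptions, and found points of non-analyticity for chains with an unambiguous symbol. Travers \cite{travers}, extending the coupling argument of Birch \cite{birch}, obtained exponential convergence of block entropies for path-mergeable chains. We show that suitable approximations converge exponentially for \emph{every} irreducible chain, and deduce that the entropy rate is always of Gevrey order $2$ on a fixed support.

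The paper is organized as follows. Section \ref{sec:def} contains the definitions and the main results. Generating functions are treated in Section \ref{sec:gen} and last entry times in Section \ref{sec:last}. Existence of the entropy is proved in Section \ref{sec:exist}. Section \ref{sec:hmm} deals with hidden Markov chains, Section \ref{sec:reg} with the regularity of $h$, and Section \ref{sec:counter} with the counterexample.

\section{Random Walks on Regular Languages}\label{sec:def}

\subsection{Definitions and Main Results}

Let $\calA^*$ be the set of finite words over $\calA$, with empty word $o$ and word length $|w|$. Let $\calA^*_{\geq2}$ consist of the words of length at least $2$, and write $[w]$ for the last two letters of such a word. For every word $u$ with $|u|\le2$ fix a probability distribution $p(u,\cdot)$ on the words $y$ with $\bigl||y|-|u|\bigr|\le1$. The walk starts at $X_0=o$. It moves from $wu$ to $wy$ with probability $p(u,y)$, where either $|u|=2$, or $|u|\le1$ and $w=o$. This is the model of \cite{gilch16}. We write $\Prob_w$ for the walk started at $w$.

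A \emph{path} is a finite sequence of words whose steps have positive probability. A path in $\calA^*_{\ge2}$ can be copied behind any prefix without changing its probability. Let $\calL$ be the set of words accessible from $o$, and $\calU=\{[w]\mid w\in\calL,\ |w|\ge2\}$. Put
\[
\theta_t=\inf\{s>t\mid |X_s|<|X_t|\}\in\mathbb N\cup\{\infty\}.
\]
The following properties are assumed only where this is stated. The walk is
\begin{itemize}
\item \emph{transient} if $|X_n|\to\infty$ almost surely;
\item \emph{suffix-irreducible} if for all $u,v\in\calU$ some path in $\calA^*_{\ge2}$ leads from $u$ to a word ending in $v$;
\item \emph{boundedly reversible} if there is $K$ such that every step $w\to w'$ of positive probability with $w\in\calL$ can be undone by a path of at most $K$ steps;
\item \emph{non-critical} if $\E_u[\theta_0;\,\theta_0<\infty]<\infty$ for all $u\in\calU$, and \emph{critical} otherwise.
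\end{itemize}
Weak symmetry in the sense of \cite{gilch16} gives bounded reversibility with $K=1$. Suffix-irreducibility is worded there with all $v\in\calA^2$; like the examples there, we only consider suffixes that occur.

In Section \ref{sec:last} we attach to the walk finitely many \emph{final classes} $C\subseteq\calU$. They come with disjoint events $\Omega_C$ of probabilities $\alpha_C$, whose union is almost surely $\{|X_n|\to\infty\}$. Each class has a speed $\ell_C\in[0,1]$, given by \eqref{eq:speed}, and carries an explicit hidden Markov chain with entropy rate $\eta_C$. Set $\hh=\ell_C\eta_C$ on $\Omega_C$, and $\hh=0$ outside these events.

\begin{Th}\label{th:exist}
For every random walk on a regular language,
\[
-\frac1n\log\pi_n(X_n)\longrightarrow\hh\qquad\text{almost surely and in }L_r\text{ for all }1\le r<\infty .
\]
In particular, the asymptotic entropy exists and equals $h=\sum_C\alpha_C\,\ell_C\,\eta_C$.
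\end{Th}

Let $F(o,w)$ be the probability that the walk ever visits $w$, so that $-\log F(o,w)$ is the Greenian distance from $o$ to $w$.

\begin{Cor}\label{cor:green}
For every walk, $-\frac1n\log F(o,X_n)\to\hh$ almost surely.
\end{Cor}

Let $\calP$ be the set of all vectors $p$ with a prescribed support. It is a relatively open convex polytope. A smooth function $f$ belongs to the \emph{Gevrey class} $G^\sigma$, $\sigma\geq1$, if on each compact set
\[
|\partial^\beta f|\le A^{|\beta|+1}(|\beta|!)^\sigma
\]
for some constant $A$ and all multi-indices $\beta$. The class $G^1$ consists of the real-analytic functions. Each $G^\sigma$ is stable under sums, products and composition with analytic maps; see \cite{rodino}.

\begin{Th}\label{th:reg}
For every support the following hold.
\begin{enumerate}
\item The entropy $h$ is locally H\"older continuous on $\calP$.
\item There is a relatively closed semialgebraic set $\Sigma\subset\calP$ of smaller dimension, containing only critical walks, such that $h$ is of class $G^2$ on $\calP\setminus\Sigma$.
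\item If the support is boundedly reversible, then $h$ is real-analytic on $\calP\setminus\Sigma$.
\end{enumerate}
\end{Th}

\begin{Cor}\label{cor:gilch}
A transient, suffix-irreducible walk is non-critical, and it satisfies $-\frac1n\log\pi_n(X_n)\to h$ almost surely.
\end{Cor}

Thus the question of almost sure convergence in \cite{gilch16} has a positive answer, and Theorem \ref{th:reg}(3) contains the analyticity theorem proved there. Our last result shows that part (2) is sharp, and that part (3) fails without its hypothesis.

\begin{Th}\label{th:counter}
There are a support and a non-empty open set $\mathcal O\subset\calP$ with the following properties. All walks in $\mathcal O$ are irreducible on $\calL$, suffix-irreducible, transient and non-critical. For no $\sigma<2$ is $h$ of class $G^\sigma$ on a non-empty open subset of $\mathcal O$. In particular, $h$ is nowhere analytic on $\mathcal O$.
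\end{Th}

\begin{Rem}
Walks that rewrite the last $K$ letters reduce to our model by cutting words into blocks \cite{lalley,gilch16}. This recoding is injective, so Theorem \ref{th:exist} holds for them. So does Theorem \ref{th:reg}, because its proof applies unchanged to any relatively open convex polytope inside $\calP$.
\end{Rem}

\subsection{Examples}

The set $\Sigma$ cannot be omitted, even under weak symmetry. Let $|\calA|=2$. Append each letter with probability $r/2$, and delete the last letter (or stay at $o$) with probability $1-r$. Then $\pi_n$ is uniform on each $\calA^k$, and $h=\max(2r-1,0)\log2$ is not differentiable at $r=1/2$.

Constancy of the support is needed already for continuity. If at each step the same walk appends, with probability $\eps>0$, a third letter which stops it forever, then $h=0$.

Finally, $\hh$ need not be constant, as is shown by two trees of different degrees glued at their roots \cite[Section 2]{gilch16}.

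\section{Generating Functions}\label{sec:gen}

For $u,v\in\calA^2$ and $c,x\in\calA$ define, as in \cite{gilch08,gilch16},
\begin{align*}
H(u,c|z)&=\E_u\bigl[z^{\theta_0};\ \theta_0<\infty,\ X_{\theta_0}=c\bigr],\\
\bar L(u,xv|z)&=\sum_{n\ge1}\bar L_n(u,xv)z^n,\qquad
\bar L_n(u,xv)=\Prob_u[\theta_0>n,\ |X_{n-1}|=2,\ X_n=xv].
\end{align*}
We omit $z$ when $z=1$, and a prime denotes the derivative in $z$ (from the left at $z=1$). Further, let
\[
\xi(u)=\Prob_u[\theta_0=\infty]=1-\sum_cH(u,c),\qquad \iota(v)=\sum_{t\geq1}\Prob[|X_{t-1}|=1,\ X_t=v].
\]
Decomposition at the last visit to a word of length $2$, respectively $1$, gives
\begin{equation}\label{eq:super}
\bar L(u,xv)\,\xi(v)\le\xi(u),\qquad \iota(v)\,\xi(v)\le1,
\end{equation}
with the convention $\infty\cdot0=0$. Which of the numbers $H,\bar L,\iota$ vanish depends only on the support. This is not true of $\xi$.

Let $\HH(z)$ be the vector of the non-zero functions $H(u,c|z)$. Conditioning on the first step yields
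\[
H(u,c|z)=z\Bigl(p(u,c)+\sum_vp(u,v)H(v,c|z)+\sum_{x,v,d}p(u,xv)H(v,d|z)H(xd,c|z)\Bigr).
\]
We write this system as $\HH(z)=zf_p(\HH(z))$. The vector $\HH(z)$ is the limit of the iterates of $zf_p$ started at $0$. It therefore lies below every $y\geq0$ with $zf_p(y)\le y$. Next,
\begin{equation}\label{eq:L}
\bar L(u,xv|z)=\sum_{j\ge0}\sum_{u'}V^j(u,u'|z)\,z\,p(u',xv),
\end{equation}
where the matrix
\[
V(u,ab|z)=z\,p(u,ab)+z\sum_vp(u,av)H(v,b|z)
\]
describes the next visit to a word of length $2$ before time $\theta_0$. The numbers $\iota(v)$ are given by the same kind of series, with the matrix describing the next visit to $\calA\cup\{o\}$.

The next two lemmas use standard arguments for monotone polynomial systems; compare \cite{ekl} and, for the passage from finite means to exponential tails, \cite{bkkv}. We write $\rho$ for the spectral radius.

\begin{Lemma}\label{lem:cont}
The numbers $H(u,c)$ and $\xi(u)$ are continuous on $\calP$.
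\end{Lemma}

\begin{proof}
For $0<z<1$ we have
\begin{equation}\label{eq:deriv}
\HH'(z)=\HH(z)/z+zf_p'(\HH(z))\,\HH'(z).
\end{equation}
The vectors $\HH(z)$ and $\HH'(z)$ are positive, so $\rho(zf_p'(\HH(z)))<1$. Hence $\rho(f_p'(\HH(1)))\le1$.

Let $p_j\to p$ in $\calP$, and let $\HH^*$ be a limit point of the vectors $\HH(1)$ belonging to the $p_j$. Then $\HH^*=f_p(\HH^*)$ and $\rho(f_p'(\HH^*))\le1$. If $\HH=\HH(1)$ belongs to $p$, then $d=\HH^*-\HH\ge0$. Suppose $d\ne0$. In the dependency graph of the system choose a strongly connected component $S$ such that $d_S\neq0$, while $d$ vanishes on all other variables on which $S$ depends. Fixing those variables turns the equations of $S$ into $y=g(y)$, where $g$ has non-negative coefficients and degree at most $2$.

Let $g_2$ be the quadratic part of $g$ and $J=g'(\HH^*_S)$. Then $d_S=Jd_S-g_2(d_S)$ and $\rho(J)\le1$. Multiply by a positive left Perron vector $l$ of $J$. This gives $\rho(J)=1$ and $g_2(d_S)=0$. So $Jd_S=d_S$, whence $d_S>0$ and $g_2=0$. Thus $g(y)=Jy+b$ with $b\ge0$, and multiplying $\HH_S=J\HH_S+b$ by $l$ gives $b=0$. Replacing $\HH_S$ by $0$ now produces a vector $y$ with $f_p(y)\le y$. This contradicts the minimality of $\HH>0$.
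\end{proof}

Call $\calU'\subseteq\calA^2$ \emph{closed} if it contains $[w]$ whenever a path in $\calA^*_{\ge2}$ leads from an element of $\calU'$ to $w$. The set $\calU$ is closed.

\begin{Lemma}\label{lem:exp}
Let $\calU'$ be closed, and suppose that at $p_0\in\calP$ we have $H'(u,c|1)<\infty$ for all $u\in\calU'$ and $c\in\calA$. Then these functions $H(u,c|z)$ are analytic in $(p,z)$ near $(p_0,1)$, and the set $\{u\in\calU'\mid\xi(u)=0\}$ is constant near $p_0$.
\end{Lemma}

\begin{proof}
The equations with $u\in\calU'$ form a subsystem, to which we restrict. By \eqref{eq:deriv}, the positive vector $y=\HH'(1)$ satisfies $f_{p_0}'(\HH)y<y$ in every coordinate. Hence $f_{p_0}(\HH+\eps y)<\HH+\eps y$ for small $\eps>0$, and so $\HH(z_1)\le\HH+\eps y<\infty$ for some $z_1>1$. The coefficient of $z^n$ in $H(u,c|z)$ is a homogeneous polynomial of degree $n$ in $p$ with non-negative coefficients. Therefore the series converges in a complex neighbourhood of $(p_0,1)$.

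Positivity of $\xi(u)$ is an open condition. If $\xi(u)=0$ at $p_0$, then $\Prob_u[\theta_0>n]=O(z_1^{-n})$ at $p_0$. For $p$ near $p_0$ this probability is larger by a factor of at most $z_1^{n/2}$, so it still tends to $0$.
\end{proof}

\begin{Lemma}\label{lem:L}
Suppose that $\xi(v)>0$ at $p_0$. Then $\bar L(u,xv)$ and $\iota(v)$ are continuous near $p_0$. If $u$ lies in a set $\calU'$ as in Lemma \ref{lem:exp}, then $\bar L(u,xv|z)$ is analytic near $(p_0,1)$. If $p_0$ is non-critical, then $\iota(v)$ is analytic near $p_0$.
\end{Lemma}

\begin{proof}
Let $B$ be the set of states that appear in a non-zero term of \eqref{eq:L}. It depends only on the support. By \eqref{eq:super} the series is finite at $(p_0,1)$, which forces $\rho(V|_{B\times B})<1$ there. So it can be summed by means of $(I-V|_{B\times B})^{-1}$, and Lemmas \ref{lem:cont} and \ref{lem:exp} apply. The argument for $\iota(v)$ is the same.
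\end{proof}

\section{Last Entry Times}\label{sec:last}

\subsection{Last Entry Time Process}

For $k\ge0$ let
\[
\e k=\inf\{t\mid |X_s|\ge k+2\text{ for all }s\ge t\}\in\mathbb N\cup\{\infty\}.
\]
If $\e k<\infty$, then $X_{\e k}=Y_1\dots Y_kZ_k$ with letters $Y_j$ and $Z_k\in\calU$, and $Y_1,\dots,Y_k$ never change again. If $\e k=\infty$, we say that the process has been \emph{killed} and give $Y_k,Z_k$ a cemetery value. Such times are used in \cite{gilch08,gilch16}, and a similar chain of minima in \cite{ekm}.

Cut a trajectory at the times $\e0,\dots,\e k$. The probability that $Z_0=u_0$ and $(Y_j,Z_j,\e j-\e{j-1})=(x_j,u_j,n_j)$ for $1\le j\le k$ is seen to be
\[
\iota(u_0)\prod_{j=1}^k\bar L_{n_j}(u_{j-1},x_ju_j)\cdot\xi(u_k).
\]
So these triples form a killed Markov chain. On $\{\xi>0\}$, the transition from $Z_{k-1}=u$ to $(Y_k,Z_k)=(x,v)$ has probability
\[
M_x(u,v)=\frac{\xi(v)}{\xi(u)}\,\bar L(u,xv).
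\]

Let $\Gamma$ be the graph on $\calU$ with an edge $u\to v$ labelled $x$ whenever $\bar L(u,xv)>0$. It depends only on the support. Cutting a finite path at its last entries into the successive lengths shows, for $w\ne o$:
\begin{equation}\label{eq:paths}
\parbox{0.82\textwidth}{$\Gamma$ has a path from $u$ to $v$ with labels $w$ if and only if some path in $\calA^*_{\ge2}$ leads from $u$ to $wv$ and ends with a step that increases the length.}
\end{equation}
By \eqref{eq:super}, positivity of $\xi$ propagates backwards along edges. A strongly connected component $C$ of $\Gamma$ is a \emph{final class} if $\xi>0$ on $C$ and the restrictions $M^C_x$ of the $M_x$ to $C\times C$ add up to a stochastic matrix. Let $\Omega_C$ be the event that $(Z_k)$ enters the final class $C$. Its probability $\alpha_C$ is positive, since the walk can reach a word ending in $C$, follow an edge of $C$, and never come down. Almost surely, either the chain is killed or one of the $\Omega_C$ occurs.

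Let $\calU_C$ be the smallest closed set containing the component $C$.

\begin{Lemma}\label{lem:final}
Whether $C$ is final depends only on the support and on the zero set of $\xi$ in $\calU_C$.
\end{Lemma}

\begin{proof}
The component is final if and only if $\xi>0$ on $C$, $\xi$ vanishes at the end of each edge leaving $C$, and no killing occurs from $C$. Killing from $u$ has positive probability exactly when the substochastic matrix $V$ has an irreducible stochastic block accessible from $u$. The defect of the row $u'$ of $V$ equals $\sum_cp(u',c)+\sum_{x,v}p(u',xv)\xi(v)$, and whether this vanishes depends only on the stated data.
\end{proof}

For a final class $C$, let $\nu_C$ be the stationary law of $\sum_xM^C_x$, and let $\eta_C$ be the entropy rate of the stationary letter process $(Y_k)$ on $C$. Put
\begin{equation}\label{eq:speed}
\frac1{\ell_C}=\sum_{u,v\in C}\sum_{x\in\calA}\nu_C(u)\frac{\xi(v)}{\xi(u)}\,\bar L'(u,xv|1)\in[1,\infty].
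\end{equation}
Let $\kk(n)=\max\{k\mid\e k\le n\}$, with $\kk(n)=0$ if $\e0>n$. Given $(Y_k,Z_k)_k$, the increments $\e k-\e{k-1}$ are independent and have finitely many different laws. The strong law of large numbers, which also covers infinite means, gives
\begin{equation}\label{eq:lln}
\e k/k\to1/\ell_C\quad\text{and}\quad\kk(n)/n\to\ell_C\qquad\text{almost surely on }\Omega_C .
\end{equation}
For $w\in\calA^k$ put $\mu(w)=\Prob[Y_1\dots Y_k=w]$, and $\mu(o)=1$.

\begin{Lemma}\label{lem:smb}
Almost surely on $\Omega_C$ we have $-\frac1k\log\mu(Y_1\dots Y_k)\to\eta_C$.
\end{Lemma}

\begin{proof}
Let $B$ have positive probability, and let $\mu_B$ be defined like $\mu$ under $\Prob[\,\cdot\mid B]$. The quotient $\mu_B/\mu$ at $Y_1\dots Y_k$ equals $\Prob[B\mid Y_1,\dots,Y_k]/\Prob[B]$. By martingale convergence it has a finite positive limit almost surely on $B$. Thus conditioning on $B$ does not affect the limit in question.

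The stationary letter process on $C$ is ergodic, so the Shannon--McMillan--Breiman theorem (see \cite{ac}) gives the limit $\eta_C$ for it. Conditioning on $Z_0=u$ gives the same limit for the chain started at any $u\in C$. Now apply the first paragraph to the countably many events $\{Y_1\dots Y_j=w,\ Z_j=u\}$ with $u\in C$, which cover $\Omega_C$.
\end{proof}

\subsection{Temporary Letters}

The following proposition replaces all moment assumptions. The idea of conditioning an excursion on the way it ends also appears in \cite{bkkv}.

\begin{Prop}\label{prop:temp}
For every walk, $\bigl(|X_n|-\kk(n)\bigr)/n\to0$ almost surely.
\end{Prop}

\begin{proof}
Fix $N\geq1$, and let $I_t$ be the indicator of $\{|X_t|\ge2,\ N<\theta_t-t<\infty\}$. Put $m=\min_{s\ge n}|X_s|$, so that $\kk(n)=\max(m-2,0)$. For each $j$ with $\max(m,1)<j\le|X_n|$, the last time $t\le n$ at which the length increases to $j$ satisfies $n<\theta_t<\infty$. These times are distinct, and at most $N$ of them exceed $n-N$. Hence
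\begin{equation}\label{eq:temp}
0\le|X_n|-\kk(n)\le N+2+\sum_{t\le n}I_t .
\end{equation}

We enlarge the natural filtration. Let $J_s=X_{\theta_s}$ if $\theta_s<\infty$ and $J_s=\infty$ otherwise, and put $\calG_t=\sigma(X_s,J_s\mid s\le t)$. Then $I_t$ is $\calG_{t+N}$-measurable.

Consider an atom of $\calG_t$ on which $|X_t|\ge2$ and $\theta_t<\infty$. For $s\le t$, either $\theta_s\le t$, or else $|X_s|\le|X_t|$ and $\theta_s\ge\theta_t$. The atom is therefore determined by $X_0,\dots,X_t$ and the trajectory from time $\theta_t$ on. By the strong Markov property at $\theta_t$, the piece of trajectory between $t$ and $\theta_t$ is, on this atom, a copy of the walk from $[X_t]$ up to time $\theta_0$, conditioned on its final letter. Consequently
\[
\E[I_t\mid\calG_t]\le\delta_N:=\max_{u,c:\,H(u,c)>0}\Prob_u[\theta_0>N\mid\theta_0<\infty,\ X_{\theta_0}=c].
\]
Along each residue class modulo $N$, the variables $I_t-\E[I_t\mid\calG_t]$ are bounded martingale differences. So $\limsup_n\frac1n\sum_{t\le n}I_t\le\delta_N$ almost surely. Since $\delta_N\to0$ as $N\to\infty$, the claim follows from \eqref{eq:temp}.
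\end{proof}

\section{Existence of Entropy}\label{sec:exist}

The upper bound for the entropy below uses the likelihood ratio inequality familiar from \cite{ac}.

\begin{proof}[Proof of Theorem \ref{th:exist}]
Let $\Xi_n=Y_1\dots Y_{\kk(n)}$. This is a prefix of $X_n$. For $|w|\le n$, let $w_{(k)}$ be the prefix of $w$ of length $k$, and put
\[
\mu_n(w)=\sum_{k=0}^{|w|}\mu(w_{(k)})\,|\calA|^{k-|w|}.
\]
The total mass of $\mu_n$ is at most $(n+1)^2$. Hence
\[
\Prob\bigl[\pi_n(X_n)<n^{-4}\mu_n(X_n)\bigr]\le n^{-4}(n+1)^2 .
\]
In the other direction, $\Prob[X_n=w,\ \Xi_n=w_{(k)}]\le\mu(w_{(k)})$. Summing over the pairs $(w,k)$ with $\mu(w_{(k)})<n^{-3}\pi_n(w)$ gives
\[
\Prob\bigl[\pi_n(X_n)>n^3\mu(\Xi_n)\bigr]\le n^{-3}(n+1).
\]
By the Borel--Cantelli lemma, almost surely for all large $n$,
\[
-3\log n\le-\log\pi_n(X_n)+\log\mu(\Xi_n)\le\bigl(|X_n|-\kk(n)\bigr)\log|\calA|+4\log n .
\]
Both bounds are $o(n)$ by Proposition \ref{prop:temp}. On $\Omega_C$ we have $-\frac1n\log\mu(\Xi_n)\to\ell_C\eta_C$ by \eqref{eq:lln} and Lemma \ref{lem:smb}. If the chain is killed, then $\Xi_n$ is eventually a fixed word of positive $\mu$-mass, and the limit is $0$. This proves almost sure convergence.

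If $\eps_0$ is the least positive entry of $p$, then $\eps_0^n\le\pi_n(X_n)\le1$. Bounded convergence gives the remaining statements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:green}]
We have $\pi_n(X_n)\le F(o,X_n)\le1$, so only the lower bound on an event $\Omega_C$ with $\ell_C>0$ remains. Put $k=\kk(n)+1$. Then $\e k-n=o(n)$ by \eqref{eq:lln}. A walk that visits $wv$, with $|v|=2$, and never gets shorter afterwards has $Y_1\dots Y_{|w|}=w$. Therefore
\[
\eps_0^{\,\e k-n}F(o,X_n)\le F(o,X_{\e k})\le\mu(Y_1\dots Y_k)/\xi(Z_k),
\]
and Lemma \ref{lem:smb} finishes the proof.
\end{proof}

\section{Entropy of Hidden Markov Chains}\label{sec:hmm}

Fix a strongly connected graph on a finite set $C$ with edges labelled by $\calA$. Let $\calM$ be the set of families $M=(M_x)_{x\in\calA}$ of non-negative matrices such that $\sum_xM_x$ is stochastic and $M_x(u,v)>0$ exactly when there is an edge $u\to v$ labelled $x$. It is an open convex subset of an affine space, in which we fix coordinates. Write $M_w=M_{x_1}\cdots M_{x_n}$ for $w=x_1\dots x_n$.

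In this section $(Y_k,Z_k)$ is the \emph{stationary} chain defined by $M$. We write $\nu$ for the law of $Z_0$, which is a rational function of $M$, and $\eta(M)$ for the entropy rate of $(Y_k)$. The symbols $A$ and $\kappa$ denote positive constants whose values may change.

We say that the graph has \emph{positive bridges} if there is $N\geq1$ with the following property. Take two paths with the same initial vertex, the same terminal vertex and the same labels $w_1w_2w_3$, where $|w_2|=N$. If the first is at $z$ after $w_1$, and the second is at $z'$ after $w_1w_2$, then $M_{w_2}(z,z')>0$.

\begin{Th}\label{th:hmm}
The function $\eta$ is of class $G^2$ on $\calM$. If the graph has positive bridges, then $\eta$ is real-analytic.
\end{Th}

\subsection{Exponential Convergence}

The first lemma uses an argument from the theory of transitive semigroups of relations; compare \cite{bpr}.

\begin{Lemma}\label{lem:word}
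There is a non-empty word $\omega$ with $M_\omega\ne0$ such that, for every $u\in C$ and every non-empty word $w$, all non-zero rows $M_\omega(y,\cdot)$ with $M_w(u,y)>0$ have the same support.
\end{Lemma}

\begin{proof}
The supports of the matrices $M_w$, $w\neq o$, form a finite semigroup of binary relations on $C$. It contains a non-empty idempotent, namely a power of a relation with a loop. Choose a non-empty idempotent $e$ that is minimal for the order in which $e'\le e$ means $e'=ee'=e'e$. Let $M_\omega$ have support $e$.

Let $g_0$ be the support of $M_w$, and suppose $(u,y),(u,y')\in g_0$ and $(y,z),(y',z')\in e$. We must show $(y,z')\in e$. Since $e=e^{|C|+1}$, there is a vertex $q$ with $(y,q),(q,q)\in e$. By strong connectivity some relation $g_1$ of the semigroup contains $(q,u)$. Then $g=eg_1g_0e$ contains $(q,q)$ and $(q,z')$, and so do all its powers. The idempotent power of $g$ is thus non-empty and $\le e$, so it equals $e$. Hence $(q,z')\in e$, and $(y,z')\in e$.
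\end{proof}

Write $\Ent$ for Shannon entropy and $Y_1^n=Y_1\dots Y_n$. Define $E_0=0$ and
\begin{equation}\label{eq:En}
E_n=\Ent(Y_1^n,Z_n\mid Z_0)=-\sum_{u,v\in C}\ \sum_{w\in\calA^n}\nu(u)M_w(u,v)\log M_w(u,v),
\end{equation}
and put $f_n=E_{n+1}-2E_n+E_{n-1}$.

\begin{Lemma}\label{lem:decay}
Uniformly on compact subsets of $\calM$ we have $|f_n|\le Ae^{-\kappa n}$. Moreover $\eta=E_1+\sum_{n\ge1}f_n$.
\end{Lemma}

\begin{proof}
Let $g_n=\Ent(Y_n\mid Z_0,Y_1^{n-1})$, and let $i_n$ be the conditional mutual information of $Z_1$ and $Z_n$ given $(Z_0,Y_1^n)$. Stationarity and the Markov property give
\[
\Ent(Z_n\mid Z_0,Z_1,Y_1^n)=\Ent(Z_{n-1}\mid Z_0,Y_1^{n-1}),
\]
so that $E_n-E_{n-1}=g_n+i_n$. Likewise $g_{n+1}-g_n$ is the conditional mutual information of $Z_1$ and $Y_{n+1}$ given $(Z_0,Y_1^n)$. It lies in $[0,i_n]$ by the data processing inequality. Hence $|f_n|\le i_n+i_{n+1}$.

We bound $i_n$ by a coupling argument as in \cite{birch,travers}. Given $Z_0$ and $Y_1^n$, the process $(Z_j)_{j\le n}$ is an inhomogeneous Markov chain. Across an occurrence of $\omega$ in $Y_2^n$ its transition matrix has the form
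\[
P(z,z')=\frac{M_\omega(z,z')\,b(z')}{\sum_{z''}M_\omega(z,z'')\,b(z'')},
\]
where $b(z')$ is the probability of producing the remaining letters from $z'$. By Lemma \ref{lem:word}, the rows $M_\omega(z,\cdot)$ of all states $z$ of positive conditional probability have the same support. Their non-zero entries lie in $[\eps,1]$, where $0<\eps<1$ can be chosen uniformly on compact sets. So each row of $P$ dominates $\eps^2$ times any other row, and $P$ contracts total variation distances by the factor $1-\eps^2$.

Let $N_n$ be the maximal number of disjoint occurrences of $\omega$ in $Y_2^n$. Additional conditioning on $Z_1$ then changes the conditional law of $Z_n$ by at most $(1-\eps^2)^{N_n}$. Entropy is $\frac12$-H\"older on the probability vectors on $C$, so
\[
i_n\le A\,\E\bigl[(1-\eps^2)^{N_n/2}\bigr].
\]
By strong connectivity there is $L$ such that, from any state, the next $L$ letters contain $\omega$ with probability bounded away from $0$. The expectation therefore decays exponentially.

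Finally, $|E_n-\Ent(Y_1^n)|\le\log|C|$ gives $E_n/n\to\eta$. So the convergent sequence $E_{n+1}-E_n=E_1+\sum_{j\le n}f_j$ has limit $\eta$.
\end{proof}

\subsection{Complex Parameters}

We use the two-constants theorem (see \cite{ransford}) in the following form. Let $I\subset(-1,1)$ be a non-degenerate closed interval, $0<r<1$ and $d\ge1$. Then there is $\vartheta\in(0,1)$ such that every holomorphic $f$ on the unit polydisc in $\mathbb C^d$ with $|f|\le A$, and with $|f|\le a\le A$ on $I^d$, satisfies
\begin{equation}\label{eq:two}
|f|\le a^\vartheta A^{1-\vartheta}\quad\text{on the closed polydisc of radius }r .
\end{equation}
This follows from the case $d=1$ by treating one variable at a time. One may take for $\vartheta$ the $d$-th power of the minimum over $|z|\le r$ of the harmonic measure of $I$ in the slit disc. In particular $\vartheta\to1$ as $r\to0$ if $0$ is an interior point of $I$.

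\begin{proof}[Proof of Theorem \ref{th:hmm}]
\emph{Gevrey regularity.} Let $M^0$ range over a compact subset of $\calM$. For small $\kappa_0$, consider the complex polydisc of radius $\kappa_0/n$ about $M^0$. In it each non-zero entry of $M$ equals the entry of $M^0$ times $e^\zeta$ with $|\zeta|\le1/(n+1)$. For $|w|\le n+1$, the weight of each path is thus multiplied by $e^\zeta$ with $|\zeta|\le1$. Hence, if $M^0_w(u,v)>0$, the quotient $M_w(u,v)/M^0_w(u,v)$ has argument in $[-1,1]$ and modulus in $[e^{-1}\cos1,\,e]$.

By \eqref{eq:En}, $f_n$ extends holomorphically to the polydisc, with $|f_n|\le An$. At real points Lemma \ref{lem:decay} applies. By \eqref{eq:two}, $|f_n|\le Ane^{-\kappa n}$ on the polydisc of half the radius, with new constants. Cauchy's estimates now give
\[
\sum_{n\geq1}|\partial^\beta f_n(M^0)|\le A\,\beta!\sum_{n\geq1}(2n/\kappa_0)^{|\beta|}\,ne^{-\kappa n}\le A_1^{|\beta|+1}(|\beta|!)^2
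\]
for some constant $A_1$. So $\eta\in G^2$.

\emph{Analyticity.} Assume positive bridges with constant $N$, and fix $M^0\in\calM$. We claim that there is a complex polydisc $U$ about $M^0$ on which
\begin{equation}\label{eq:nonzero}
A^{-n}\le|M_w(u,v)|\le A^n\qquad\text{whenever }|w|=n\geq1\text{ and }M^0_w(u,v)>0.
\end{equation}
Write $w=w_1\dots w_kw'$ with $|w_j|=N$ and $|w'|<N$. Let $S_j$ be the set of vertices occupied after $w_1\dots w_j$ by the paths from $u$ to $v$ with labels $w$. Then $M_w(u,v)$ is the product of the blocks $M_{w_j}|_{S_{j-1}\times S_j}$ and $M_{w'}|_{S_k\times\{v\}}$. At $M^0$ all these blocks are strictly positive, with entries in $[\eps,1]$ for a fixed $\eps\in(0,1)$.

Say that a complex row vector $z$ has \emph{spread} at most $\varphi$ if its entries are non-zero and their arguments lie in an interval of length $\varphi$. After a rotation, $z_i=r_i(1+\mathrm it_i)$ with $r_i>0$ and $|t_i|\le\tan(\varphi/2)$. Let $B$ be a real block with entries in $[\eps,1]$. The slope of $(zB)_j$ is an average of the $t_i$ with weights at least $\eps r_i/\sum_lr_l$. These slopes therefore lie in an interval of length $2(1-\eps)\tan(\varphi/2)$. Fix $\varphi$ so small that this is at most $(1-\eps/2)\varphi$.

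Changing the entries of $B$ by factors $1+O(\delta)$ changes each $(zB)_j$ by a factor $1+O(\delta)$, uniformly in $z$. So for small $U$ all blocks preserve the property of having spread at most $\varphi$, and they change the $\ell^1$-norm of such vectors by factors bounded above and below. This proves \eqref{eq:nonzero}.

Thus $\log M_w(u,v)$ is holomorphic on $U$. By the Borel--Carath\'eodory inequality it is $O(n)$ on a smaller polydisc, where consequently $|f_n|\le A^n$. Combine this with Lemma \ref{lem:decay} by means of \eqref{eq:two}, with $\vartheta$ close to $1$. We find that $f_n$ decays exponentially on a fixed complex neighbourhood of $M^0$. Hence $\eta$ is analytic at $M^0$.
\end{proof}

\section{Regularity of Entropy}\label{sec:reg}

For each strongly connected component $C$ of $\Gamma$ put $t_C=\alpha_C\ell_C$ if $C$ is final, and $t_C=0$ otherwise. By Theorem \ref{th:exist},
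\begin{equation}\label{eq:h}
h=\sum_Ct_C\,\eta(M^C),
\end{equation}
where terms with $t_C=0$ are omitted. Whenever $C$ is final, $M^C$ lies in the set $\calM$ defined by the graph $\Gamma|_C$, which does not depend on $p\in\calP$.

\subsection{Classes of Positive Speed}

\begin{Lemma}\label{lem:stable}
Let $C$ be final at $p_0$. Then $\ell_C>0$ at $p_0$ if and only if $H'(v,c|1)<\infty$ for all $v\in\calU_C$ and $c\in\calA$. In this case $C$ is final near $p_0$, the functions $\ell_C$ and $M^C$ are analytic there, and $\alpha_C$ is continuous there. If $p_0$ is non-critical, then $\alpha_C$ is analytic as well.
\end{Lemma}

\begin{proof}
Let $\ell_C>0$, $v\in\calU_C$ and $H(v,c)>0$. Fix a path in $\calA^*_{\ge2}$ from some $u\in C$ to a word $wv$, and continue it by an excursion that first gets shorter than $wv$ at $wc$. On $\Omega_C$ the suffix $u$ appears infinitely often. By the conditional Borel--Cantelli lemma, the walk then copies the fixed path infinitely often, behind various prefixes. An interval $(t,\theta_t]$ with $\theta_t<\infty$ contains no last entry time. So some path counted by $\bar L(u',xu'')$, with $u',u''\in C$, contains an excursion from the suffix $v$ with final letter $c$. Replacing it by an arbitrary excursion of the same kind gives
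\[
\bar L'(u',xu''|1)\ge\kappa\, H'(v,c|1)
\]
for some $\kappa>0$. The left side is finite by \eqref{eq:speed}.

Conversely, suppose these derivatives are finite. Lemmas \ref{lem:exp} and \ref{lem:final} show that $C$ remains final near $p_0$. By Lemma \ref{lem:L}, $M^C$ and the right side of \eqref{eq:speed} are finite and analytic.

Let $B$ be the set of vertices outside $C$ from which $C$ can be reached in $\Gamma$. Then $\xi>0$ on $B$. The matrix $Q=\sum_xM_x$ satisfies $\rho(Q|_{B\times B})<1$, because the chain can leave $B$ from every state. We have
\[
\alpha_C=\sum_{v\in C}\iota(v)\xi(v)+(\iota\xi)|_B\,(I-Q|_{B\times B})^{-1}\,Q|_{B\times C}\,\mathbf 1 ,
\]
and the assertions on $\alpha_C$ follow from Lemmas \ref{lem:cont}--\ref{lem:L}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gilch}]
By transience a final class $C$ exists. By suffix-irreducibility, $\calU_C=\calU$ and $\xi\ge\kappa>0$ on $\calU$. By \eqref{eq:paths}, $\Gamma$ has a path from $C$ to every other final class, and the chain $(Z_k)$ could follow it. So $C$ is the only final class, $\alpha_C=1$ and $\hh=h$.

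The expected number of times $t\le n$ with $|X_t|\geq2$ and $\theta_t=\infty$ is at least $\kappa n/2$ for large $n$. Each such time is a visit to the length $k+2$ from time $\e k$ on, for some $k\le\kk(n)$. Given $\e k$ and $Z_k=u$, the expected number of these visits is at most $\kappa^{-1}\sum_v\sum_jV^j(u,v)$, which is finite by transience. Hence $\E[\kk(n)]$ grows linearly, and $\ell_C>0$ by \eqref{eq:lln}. Now apply Lemma \ref{lem:stable}.
\end{proof}

\begin{Lemma}\label{lem:tC}
The functions $t_C$ and $t_CM^C$, the latter extended by $0$, are continuous on $\calP$.
\end{Lemma}

\begin{proof}
Where $t_C>0$ this follows from Lemma \ref{lem:stable}. Since $M^C$ is bounded, it remains to show that $p_j\to p_0$ and $t_C(p_j)\ge\eps>0$ imply $t_C(p_0)>0$.

For any $p$, the expected number of $k$ with $\e k\le n$ and $Z_k\in C$ is at most
\[
\sum_{t\le n}\Prob\bigl[|X_t|\geq2,\ [X_t]\in C,\ \theta_t=\infty\bigr]\le n\max_C\xi .
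\]
By \eqref{eq:lln} and Fatou's lemma, $t_C\le\max_C\xi$. So Lemma \ref{lem:cont} gives $\max_C\xi\ge\eps$ at $p_0$, and then $\xi>0$ on $C$. By Lemma \ref{lem:L}, $M^C$ is continuous at $p_0$. Hence $\sum_xM^C_x$ is stochastic at $p_0$, that is, $C$ is final. Fatou's lemma in \eqref{eq:speed} gives $1/\ell_C(p_0)\le1/\eps$.
\end{proof}

\begin{Lemma}\label{lem:bridges}
If the walk is boundedly reversible, then $\Gamma|_C$ has positive bridges for every final class $C$.
\end{Lemma}

\begin{proof}
Call $y,y'\in C$ \emph{mergeable} if there are paths in $\Gamma$ from $y$ and from $y'$ with the same non-empty labels $w$ and the same end $v$. For each of the finitely many mergeable pairs, fix paths in $\calA^*_{\ge2}$ from $y$ and $y'$ to one such word $wv$. Let $N_0$ bound their numbers of steps, and put $N_1=(K+1)N_0$. If $y,y'$ are mergeable and $gy,gy'\in\calL$, then the walk can go from $gy$ to $gy'$ in at most $N_1$ steps: it follows the first path and undoes the second.

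Put $N=N_1+1$ and take two paths as in the definition of positive bridges, with initial vertex $u$. Write $w_2=w_2'x$ with $x\in\calA$, and let $y,y'$ be their positions after $w_1w_2'$. These are mergeable. Choose $g$ with $gu\in\calL$. Then $gw_1w_2'y$ and $gw_1w_2'y'$ lie in $\calL$, so a path of at most $N_1=|w_2'|$ steps leads from the first to the second. It never gets shorter than $|gw_1|+2$. Concatenation gives a path
\[
gw_1z\ \to\ gw_1w_2'y\ \to\ gw_1w_2'y'\ \to\ gw_1w_2z'
\]
that never gets shorter than its first word and ends with a step up. By \eqref{eq:paths}, $\Gamma$ has a path from $z$ to $z'$ with labels $w_2$. This path stays in the component $C$.
\end{proof}

\subsection{Proof of Theorem \ref{th:reg}}

We use three facts of real algebraic geometry; see \cite{bcr}. Sets and functions defined from semialgebraic ones by first-order formulas are semialgebraic. A semialgebraic function on an open set is real-analytic outside a closed semialgebraic set of smaller dimension. A continuous semialgebraic function on a compact set is H\"older continuous.

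For $0<z\le1$, the vector $\HH(z)$ is the least non-negative solution of a polynomial system, so it is semialgebraic in $(p,z)$. For $z<1$ the series \eqref{eq:L}, and its analogue for $\iota$, are rational in $p$, $z$ and $\HH(z)$. Their values and derivatives at $z=1$ are limits as $z\uparrow1$. It follows that $t_C$, $t_CM^C$ and the set of critical walks are semialgebraic.

(1) Work on a compact cube in $\calP$. There every edge of $C$ has $\bar L(u,xv)\ge\kappa$ for some $\kappa\in(0,1)$. If $C$ is final, \eqref{eq:super} gives $\xi(v)\ge\kappa^{|C|}\xi(u)$ for all $u,v\in C$. So the non-zero entries of $M^C$ are at least $\kappa^{|C|+1}$. Thus $M^C$ stays in a compact convex subset of $\calM$, on which $\eta$ is Lipschitz by Theorem \ref{th:hmm}. For $M,\tilde M$ in this subset and $t,\tilde t\geq0$ we get
\[
|t\,\eta(M)-\tilde t\,\eta(\tilde M)|\le A\bigl(|t-\tilde t|+\|tM-\tilde t\tilde M\|\bigr).
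\]
The functions $t_C$ and $t_CM^C$ are semialgebraic and, by Lemma \ref{lem:tC}, continuous. They are therefore H\"older continuous on the cube, and by \eqref{eq:h} so is $h$.

(2) Call $p_0$ \emph{regular} if for each $C$ either $t_C$ vanishes near $p_0$, or $t_C>0$ and both $t_C$ and $M^C$ are analytic near $p_0$. All points outside a closed semialgebraic set $\Sigma_0$ of smaller dimension are regular. Non-critical points are regular as well: by Lemmas \ref{lem:exp} and \ref{lem:final} the set of final classes is constant near them, and Lemma \ref{lem:stable} applies to each final class. The set of critical points is closed by Lemma \ref{lem:exp}. Let $\Sigma$ be its intersection with $\Sigma_0$. Near a regular point, $h$ is of class $G^2$ by \eqref{eq:h} and Theorem \ref{th:hmm}.

(3) By Lemma \ref{lem:bridges} and Theorem \ref{th:hmm}, all functions $\eta$ in \eqref{eq:h} are now analytic. So $h$ is analytic near every regular point. \qed

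\section{Failure of Analyticity}\label{sec:counter}

We now prove Theorem \ref{th:counter}. The mechanism is a hidden state that is remembered throughout a block of letters and forgotten at a marker, as in the examples with an unambiguous symbol in \cite{hm}. We use two letters that favour opposite hidden states. This spreads the singularities over an open set.

\subsection{The Random Walk}

Let $\calA=\{0,1,\#,\mathsf A,\mathsf B,\mathsf N,\mathsf D,\sE\}$. The following transitions have the positive probabilities shown in brackets:
\[
\begin{array}{llll}
\sAA\to & 0\sAA\ \ (a_0), & 1\sAA\ \ (a_1), & \#\sNN\ \ (1-a_0-a_1);\\
\sBB\to & 0\sBB\ \ (b_0), & 1\sBB\ \ (b_1), & \#\sNN\ \ (1-b_0-b_1);\\
\sNN\to & \sAA\ \ (s_A), & \sBB\ \ (s_B), & \sDD\ \ (1-s_A-s_B);\\
\sDD\to & \sE\ \ (\delta), & \#\sNN\ \ (1-\delta). &
\end{array}
\]
The transitions $x\sE\to\sDD$ for $x\in\{0,1,\#\}$, and $\sE\to o\to\mathsf N\to\sNN$, have probability $1$. All other words of length at most $2$ are left unchanged; they play no role. Thus the walk writes letters in the modes $\sAA$ and $\sBB$, and deletes letters in the mode $\sDD$.

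From every word of $\calL$ the walk can reach the suffix $\sNN$ without getting shorter. From there it can delete everything, so it is irreducible on $\calL$. It can also write $x\#$ and delete one or two letters, so it reaches every element of
\[
\calU=\{\sAA,\sBB,\sNN,\sDD,0\sE,1\sE,\#\sE\}
\]
without falling below its starting length. Hence it is suffix-irreducible.

Assume $\delta<1/2$; this defines a convex open set $\calP_0\subset\calP$. Until the walk returns to $o$, the changes of length between successive appearances of $\sNN$ are i.i.d., with mean at least $1-\delta/(1-\delta)>0$. So the walk is transient. By Corollary \ref{cor:gilch} and its proof, it is non-critical and has a single final class, namely $C=\{\sAA,\sBB,\sNN\}$. By Lemma \ref{lem:stable}, $\ell_C$ is positive and analytic on $\calP_0$.

A return to a given length from above always leads to the suffix $\sDD$, and the only step up from there writes $\#\sNN$. So for $x\in\{0,1\}$ the non-zero values of $\bar L$ on $C$ are
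\[
\bar L(\sAA,x\sAA)=a_x,\quad\bar L(\sBB,x\sBB)=b_x,\quad\bar L(\sNN,x\sAA)=s_Aa_x,\quad\bar L(\sNN,x\sBB)=s_Bb_x,
\]
together with the values $m_A,m_B,m_N$ of $\bar L(u,\#\sNN)$ at $u=\sAA,\sBB,\sNN$. The last three are positive and analytic on $\calP_0$. Each visit to the word $\sDD$ ends the excursion with probability $\delta$, so
\begin{equation}\label{eq:m}
1-a_0-a_1\le m_A\le1+1/\delta,\qquad1-b_0-b_1\le m_B\le1+1/\delta .
\end{equation}

The process $(Y_k)$ splits into i.i.d.\ blocks $w\#$ with $w\in\{0,1\}^*$, and the factors $\xi$ cancel along a block. The empty word has probability $P(o)=m_N$. A non-empty word with $m$ zeros and $n$ ones has probability
\[
P(w)=s_Am_A\,a_0^ma_1^n+s_Bm_B\,b_0^mb_1^n .
\]
By Lemma \ref{lem:smb} and the law of large numbers, $\eta_C=S/\Lambda$, where $S=-\sum_wP(w)\log P(w)$ and $\Lambda=\sum_w(|w|+1)P(w)$. The function $\Lambda$ is positive and analytic.

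Put $\Psi(x,y)=(x+y)\log(x+y)-x\log x-y\log y$, which is homogeneous of degree $1$, and
\[
\Phi(a_0,a_1,b_0,b_1,r)=\sum_{m,n\ge0}\binom{m+n}m\Psi\bigl(a_0^ma_1^n,\ r\,b_0^mb_1^n\bigr).
\]
The sums of the terms $x\log x$ and $y\log y$ over all blocks are derivatives of geometric series, hence analytic. We obtain
\begin{equation}\label{eq:hPhi}
h=h_0-h_1\,\Phi(a_0,a_1,b_0,b_1,r),\qquad r=\frac{s_Bm_B}{s_Am_A},
\end{equation}
with analytic functions $h_0$ and $h_1=\ell_Cs_Am_A/\Lambda>0$ on $\calP_0$.

\subsection{Proof of Theorem \ref{th:counter}}

\begin{Lemma}\label{lem:Phi}
Let $1\le\sigma<2$. The function $\Phi$ is not of class $G^\sigma$ near any point with positive coordinates such that $a_0+a_1<1$, $b_0+b_1<1$, $b_0>a_0$ and $b_1<a_1$.
\end{Lemma}

\begin{proof}
Fix such a point. Put $\gamma_0=\log(b_0/a_0)>0$, $\gamma_1=\log(a_1/b_1)>0$ and
\[
\psi(\tau)=\Psi(1,e^\tau)=\log(1+e^\tau)+e^\tau\log(1+e^{-\tau}).
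\]
Consider
\[
\widetilde\Phi(x,y,t)=\Phi(xa_0,\,ya_1,\,xe^tb_0,\,yb_1,\,r)=\sum_{m,n\geq0}x^my^n\phi_{m,n}(t),
\]
where
\[
\phi_{m,n}(t)=\binom{m+n}ma_0^ma_1^n\,\psi\bigl(mt+m\gamma_0-n\gamma_1+\log r\bigr).
\]
The function $\psi$ is holomorphic for $|\operatorname{Im}\tau|<\pi$, and it is $O(1+e^{\operatorname{Re}\tau})$ for $|\operatorname{Im}\tau|\le1$. So $|\psi^{(k)}(\tau)|\le Ak!\,(1+e^\tau)$ for real $\tau$, and
\[
|\phi^{(k)}_{m,n}(t)|\le Ak!\,m^k\binom{m+n}m\bigl(a_0^ma_1^n+r(e^tb_0)^mb_1^n\bigr).
\]
Choose $\eps>0$ with $(1+\eps)(a_0+a_1)<1$ and $(1+\eps)(e^\eps b_0+b_1)<1$. For real $|t|\le\eps$, the function $\partial_t^k\widetilde\Phi(\cdot,\cdot,t)$ is then holomorphic on the bidisc of radius $1+\eps$, and bounded there by $A^{k+1}(k!)^2$ for a suitable $A$.

Suppose that $\Phi$ is of class $G^\sigma$ near the given point. After decreasing $\eps$ and increasing $A$, we have $|\partial^k_t\widetilde\Phi|\le A^{k+1}(k!)^\sigma$ for real $x,y\in[1-\eps/2,1+\eps/2]$ and $|t|\le\eps$. By \eqref{eq:two} there is $\sigma'<2$ such that $|\partial_t^k\widetilde\Phi|\le A^{k+1}(k!)^{\sigma'}$ on the closed unit bidisc. Cauchy's estimates in $x$ and $y$ give
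\begin{equation}\label{eq:upper}
|\phi^{(k)}_{m,n}(t)|\le A^{k+1}(k!)^{\sigma'}\qquad\text{for all }k,m,n\text{ and }|t|\le\eps .
\end{equation}

Now take $m=k$ and $n=\lfloor k\gamma_0/\gamma_1\rfloor$, and choose $t$ so that the argument of $\psi$ vanishes. Then $|t|\le(\gamma_1+|\log r|)/k\le\eps$ for large $k$, and
\[
|\phi^{(k)}_{m,n}(t)|\ge\bigl(a_0a_1^{\gamma_0/\gamma_1}\bigr)^k\,k^k\,|\psi^{(k)}(0)| .
\]
The derivative $\psi'(\tau)=e^\tau\log(1+e^{-\tau})$ is singular at $\mathrm i\pi$. Hence $|\psi^{(k)}(0)|\ge4^{-k}k!$ for infinitely many $k$. Since $k^k\ge k!$, this contradicts \eqref{eq:upper}.
\end{proof}

Let $\mathcal O=\{p\in\calP_0\mid b_0>a_0,\ b_1<a_1\}$. Fix all parameters except $s_A$ and $s_B$. By \eqref{eq:m}, the function $r$ in \eqref{eq:hPhi} tends to $0$ as $s_B/s_A\to0$, so it is not constant. As $r$ is analytic on the connected set $\calP_0$, its gradient in $(s_A,s_B)$ is non-zero on a dense open subset. There the map $p\mapsto(a_0,a_1,b_0,b_1,r)$ is an analytic submersion, and so it has local analytic sections.

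If $h$ were of class $G^\sigma$, $\sigma<2$, on a non-empty open subset of $\mathcal O$, we could compose \eqref{eq:hPhi} with such a section. Then $\Phi$ would be of class $G^\sigma$ near a point as in Lemma \ref{lem:Phi}, which is impossible. \qed

\end{document}
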